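\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\Gr}{{\mathrm{Gr}}}
\newcommand{\IC}{{\mathrm{IC}}}
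\newcommand{\Map}{\on{Map}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Perf}{\on{Perf}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\ct}{{\check\theta}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title{The relative dual of a loop symmetric space from its degree zero part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of T.-H.~Chen's theorem that the relative Langlands dual of a loop symmetric space is the cotangent bundle $T^*(G/K)$ of a quasi-split symmetric space, and of the accompanying derived Satake equivalence. Localization embeds the relevant Ext algebra in $\bC[T^*(G/K)]$. The latter ring is generated by $\bC[G/K]$ and the moment map, so surjectivity has to be checked only in degree zero. There it follows from the fact that a twisted Schubert cell with dominant label has half the dimension of the Schubert cell containing it.
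\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $G$ be a complex semisimple group of adjoint type and $\check G$ its simply connected dual group. Put $F=\bC((t))$, $\cO=\bC[[t]]$ and $\Gr=\check G(F)/\check G(\cO)$. In \cite{BFN,BZSV}, the dual of a $\check G$-variety is recovered from sheaves on its loop space, as the spectrum of a de-equivariantized Ext algebra. The model for this is the derived Satake equivalence
\begin{equation}\label{DS}
D^b_{\check G(\cO)}(\Gr)\cong\Perf^G(\fg^*[2])
\end{equation}
of Bezrukavnikov and Finkelberg \cite{BF}. Chen \cite{C1} found that cotangent bundles of quasi-split symmetric spaces arise in the same way once the loop space is twisted.

To state his results, let $\ct_0$ be a pinned automorphism of $\check G$ with $\ct_0^2=1$, possibly trivial. It determines a quasi-split involution $\theta$ of $G$ (see Section \ref{symmetric}), and we put $K=G^\theta$ and $X=G/K$. It also determines an involution $\ct(\gamma)(t)=\ct_0(\gamma(-t))$ of $\check G(F)$ and the loop symmetric space
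\[\check X_{\ct}(F)=\check G(F)/\check G(F)^{\ct}.\]
Let $\omega_e$ be the dualizing sheaf of the closed $\check G(\cO)$-orbit of the base point. The dual $M_{\check G,\ct}$ is the spectrum of the de-equivariantized Ext algebra of $\omega_e$ (see Section \ref{ext}). We prove the two main theorems of \cite{C1}.

\begin{thm}[{\cite[Theorem 1.1]{C1}}]\label{main 1}
There is a canonical $G$-equivariant isomorphism of graded $\Sym(\fg[-2])$-algebras
\[\bC[M_{\check G,\ct}]\cong\bC[T^*X[2]],\]
where $\Sym(\fg[-2])$ acts on the right side through the moment map.
\end{thm}

Let $D^b_{\check G(\cO)}(\check X_{\ct}(F))_e$ be the thick subcategory of the equivariant derived category generated by the Hecke translates of $\omega_e$.

\begin{thm}[{\cite[Theorem 1.2]{C1}}]\label{main 2}
There is an equivalence of dg categories
\[D^b_{\check G(\cO)}(\check X_{\ct}(F))_e\cong\Perf^G(T^*X[2])\]
which sends $\omega_e$ to the structure sheaf and is an equivalence of module categories over \eqref{DS}.
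\end{thm}

Theorem \ref{main 1} is restated as Theorem \ref{dual}, and Theorem \ref{main 2} is proved in Section \ref{categories}.

By base change, the algebra $\bC[M_{\check G,\ct}]$ is the equivariant cohomology of the regular perverse sheaf on $\Gr$, with supports in the twisted affine Grassmannian $\Gr^{\ct}$. Our proof of Theorem \ref{main 1} has three steps.
\begin{enumerate}
\item Forgetting supports and localizing at torus fixed points embeds this algebra in $\bC[T^*X]$, compatibly with the moment map.
\item For each highest weight $\lambda$ of a $K$-spherical representation, $\Gr^{\ct}$ meets the open Schubert cell of $\Gr_\lambda$ in half its dimension. This produces a nonzero class of degree zero, and these classes account for all of $\bC[X]$.
\item The ring $\bC[T^*X]$ is generated by $\bC[X]$ and the moment map. So the embedding is onto.
\end{enumerate}
The embedding in (1) also determines the Frobenius weights of the Ext algebra, which gives the formality needed for Theorem \ref{main 2}.

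\subsection{Earlier work}
The proof in \cite{C1} determines the Ext algebra in all degrees at once. It identifies the equivariant homology of $\Gr^{\ct}$ with functions on a regular centralizer group scheme, and the map induced by $\Gr^{\ct}\to\Gr$ with a norm map, using nearby cycles and Zhu's ramified Satake equivalence \cite{Z1}. Ginzburg's theorem on pointwise pure sheaves \cite{G2} then expresses the Ext algebra as a ring of invariants, and Kostant--Rallis theory identifies this ring with $\bC[T^*X]$. Chen returns to these results, and adds loop rotation, in \cite[Section 5.1]{C2}. According to the introduction of \cite{C2}, on which our comparison with that paper is based, the proofs there rely on the affine Lusztig--Vogan theory of Chen and Yi \cite{CY}.

Steps (2) and (3) are what is new here. They remove the need for Ginzburg's theorem, regular centralizers, the homology of $\Gr^{\ct}$, nearby cycles, any twisted Satake equivalence, and the study of singularities of orbit closures in $\check X_{\ct}(F)$. What remains is the ordinary derived Satake equivalence, the Bruhat decomposition, parity, localization and the Kostant--Rallis slice. There is no case analysis. We do not reprove the auxiliary Theorem 1.3 of \cite{C1}, which we do not use, and we do not treat loop rotation.

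The techniques in step (1) are borrowed. Studying cohomology with supports by parity and localization goes back to \cite{G1}; see also \cite{GR,M}. Extension from a slice across a subset of codimension two is used in \cite{BF}, and for the Kostant--Rallis slice in \cite{C1}, where the base change of Section \ref{ext} also appears. Computing such Ext algebras by exhibiting generators is a strategy used in \cite{BFGT}. Deducing formality from weights is Deligne's idea, applied to the Satake category in \cite{BF}; our formulation follows Cirici and Horel \cite{CH}.

\subsection{Example}
Take $G=PGL_2$ and $\ct_0=\id$, so that $K=PO_2$ and $\Gr^{\ct}$ is the affine Grassmannian of $SL_2(\bC((t^2)))$. Let $V$ be the five-dimensional irreducible representation. The support of $\IC_V$ is rationally smooth of dimension $4$ and meets $\Gr^{\ct}$ in cells of dimensions $2,1,0$. These contribute generators of degrees $0,2,4$. On the dual side, the module of $K$-equivariant maps $\fp\to V$, where $\fp=\fg^{-\theta}$, has generators of polynomial degrees $0,1,2$. Our proof has to match only the first generators: the cell of dimension $2$ and the $K$-fixed vector of $V$.

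\subsection{Organization}
Section \ref{spectral} collects the facts we need about $T^*X$. Section \ref{grassmannian} carries out the localization and the dimension count on $\Gr^{\ct}$. Section \ref{relative} compares the ring structures and proves Theorems \ref{main 1} and \ref{main 2}.

\section{Cotangent bundles of symmetric spaces}\label{spectral}

\subsection{Symmetric spaces}\label{symmetric}
Fix dual pinnings of $G$ and $\check G$, with Borel pairs $(B,T)$ and $(\check B,\check T)$. Let $\theta_0$ be the pinned automorphism of $G$ corresponding to $\ct_0$. The involution $\theta$ of \cite[Section 2.1]{C1} is the composite of $\theta_0$, the pinned Chevalley involution, and conjugation by a suitable lift of the longest element of the Weyl group $W$. We use only that it is an involution with
\begin{equation}\label{theta}
\theta(s)=\theta_0(s)^{-1}\qquad(s\in T).
\end{equation}
Put
\[\Lambda=X^\bullet(T)=X_\bullet(\check T),\qquad \Lambda_X=(1+\theta_0)\Lambda,\qquad M=T\cap K.\]
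By \eqref{theta}, $M$ is the kernel of $s\mapsto s\theta_0(s)$. Hence $\Lambda_X$ is the group of characters of $T$ that are trivial on $M$. We write $V_\lambda$ for the irreducible representation of highest weight $\lambda$, and $V(\nu)$ for the $\nu$-weight space of a representation $V$.

Identify $\fg^*$ with $\fg$ by the invariant form which agrees on $\ft^*=\check\ft$ with the Killing form of $\check\fg$. This form is preserved by all automorphisms of $G$, and it identifies $\check\ft$ with $\ft$. Let $\fg=\fk\oplus\fp$ be the eigenspace decomposition of $\theta$. Then $T^*X=G\times^K\fp$, with moment map $\mu[g,x]=gx$.

For an affine variety $Y$ put $\Map(Y,V)=\bC[Y]\otimes V$; a subscript denotes equivariant maps. Define
\[\sB(V)=\Map_K(\fp,V)=(\bC[T^*X]\otimes V)^G,\]
graded by twice the polynomial degree on $\fp$. Thus $\sB^0(V)=V^K$. If $G$ acts on $\bC[G]$ by right translations, then $\sB(\bC[G])=\bC[T^*X[2]]$, and the restriction map $\bC[\fg]=\Map_G(\fg,\bC[G])\to\sB(\bC[G])$ is $\mu^*$.

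\begin{lemma}\label{generation}
(1) The algebra $\bC[T^*X]$ is generated by $\bC[X]$ and the image of $\mu^*$.

(2) We have $\dim V_\lambda^K\leq1$, and $V_\lambda^K=0$ unless $\lambda\in\Lambda_X$.
\end{lemma}
\begin{proof}
(1) The variety $X$ is affine because $K$ is reductive, and the projection and $\mu$ embed $T^*X$ as a subbundle of $X\times\fg$.

(2) This is the easy half of the Cartan--Helgason theorem. By \eqref{theta}, $\theta$ exchanges $B$ with the opposite Borel subgroup $B^-$. So $\fg=\fb^-+\fk$ and $B^-K$ is dense in $G$. The projection $l:V_\lambda\to V_\lambda(\lambda)$ satisfies $l(bv)=\lambda(b)l(v)$ for $b\in B^-$. If $v\in V_\lambda^K$ and $l(v)=0$, then $l(Gv)=0$, whence $v=0$. Thus $l$ embeds $V_\lambda^K$ in $V_\lambda(\lambda)^M$.
\end{proof}

\subsection{Reminder on Kostant--Rallis theory}
The space $\fa=\ft\cap\fp=\ft^{\theta_0}$ contains the sum of the positive coroots, which is regular in $\fg$. So $\fa$ is a Cartan subspace of $\fp$, and $Z_K(\xi)=M$ for regular $\xi\in\fa$. For $x\in\fp$ the skew operator $\on{ad}x$ exchanges $\fk$ and $\fp$, so $\dim Gx=2\dim Kx$. Hence the set $\fp^r$ of elements whose $K$-orbit has maximal dimension is the set of elements of $\fp$ that are regular in $\fg$. Since $G$ is adjoint, $K$ is the group denoted by $K_\theta$ in \cite{KR}.

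\begin{thm}[{Kostant--Rallis \cite{KR}, see in particular Theorems 9 and 11--13}]\label{KR}
\ 
\begin{enumerate}
\item Every semisimple element of $\fp$ is $K$-conjugate to an element of $\fa$ and has a closed orbit. The map $\fa\to\fp\git K$ is finite and surjective.
\item Every fiber of $\fp\to\fp\git K$ has dimension $\dim\fp-\dim\fa$, and its regular elements form a single dense $K$-orbit.
\item There is an $\mathfrak{sl}_2$-triple $(x_+,h,x_-)$ with $h\in\fk$ and $x_\pm\in\fp^r$, unique up to $K$-conjugacy. The slice $S_X=x_++Z_\fp(x_-)$ lies in $\fp^r$ and maps isomorphically onto $\fp\git K$.
\end{enumerate}
\end{thm}

This triple is principal in $\fg$, so $S=x_++Z_\fg(x_-)$ is a Kostant slice: $S\cong\ft\git W$, and $\fg=[\fg,x]\oplus Z_\fg(x_-)$ for $x\in S$ \cite{Ko}. By (1) and (3),
\begin{equation}\label{image}
S_X=S\cap\fp\ \text{ is the image of $\fa$ under the map $\ft\to\ft\git W\cong S$.}
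\end{equation}
Let $\gamma:\mathbb G_m\to K$ be the cocharacter with derivative $h$. We grade $\Map(S,V)$ and $\Map(S_X,V)$ by giving degree $n$ to the maps $a$ with $a(z^2\gamma(z)^{-1}x)=z^n\gamma(z)^{-1}a(x)$. Restriction $\sB(V)\to\Map(S_X,V)$ then preserves degrees.

\begin{lemma}\label{extension}
Restriction identifies $\sB(V)$ with the space of maps $a:S_X\to V$ such that $a(x)$ is fixed by $Z_K(x)$ for every semisimple $x\in S_X$.
\end{lemma}
\begin{proof}
The action map $\pi:K\times S_X\to\fp^r$ is surjective by Theorem \ref{KR}. It is smooth, as one sees by taking the $\fp$-part of $\fg=[\fg,x]\oplus Z_\fg(x_-)$. In particular restriction is injective, and its image clearly satisfies the stated condition.

Conversely, let $a$ satisfy the condition and put $\tilde a(k,x)=ka(x)$. If $kx=k'x'$ then $x=x'$, so $\tilde a$ is constant on the fibers of $\pi$ over the dense open set of regular semisimple elements. The fiber product of $\pi$ with itself is smooth over $\fp^r$, so it is reduced and the preimage of this open set is dense in it. Hence the two pullbacks of $\tilde a$ to the fiber product agree, and $\tilde a$ descends to a $K$-equivariant map $\fp^r\to V$.

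It remains to see that $\fp\setminus\fp^r$ has codimension at least two. The fiber of $\fp\to\fp\git K$ through a regular $\xi\in\fa$ equals $K\xi$, since this orbit is closed and dense in it. So $\fp\setminus\fp^r$ lies over a proper closed subset of $\fp\git K$, and it is nowhere dense in each fiber. The claim follows, and our map extends to $\fp$.
\end{proof}

\section{Twisted affine Grassmannians}\label{grassmannian}

\subsection{Schubert cells}
Put $Q=\check G(F)^{\ct}$, $P=\check G(\cO)^{\ct}$ and $\check H=\check G^{\ct_0}$. The group $\check H$ is connected by Steinberg's theorem, and $P$ is an extension of $\check H$ by a pro-unipotent group. Let
\[\iota:\Gr^{\ct}=Q/P\longrightarrow\Gr\]
be the closed embedding of the twisted affine Grassmannian. Let $\check I\subset\check G(\cO)$ be the Iwahori subgroup attached to $\check B$. The Bruhat decompositions read
\begin{equation}\label{Bruhat}
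\Gr=\bigsqcup_{\nu\in\Lambda}C_\nu,\quad C_\nu=\check I\cdot t^\nu,\qquad\qquad
\Gr^{\ct}=\bigsqcup_{\nu\in\Lambda_X}C^{\ct}_\nu,\quad C^{\ct}_\nu=\check I^{\ct}\cdot t^\nu,
\end{equation}
and all the cells are affine spaces. For the second decomposition see \cite{PR,Z1}. Its cells are indexed there by the coinvariants of $\theta_0$ on $\Lambda$; the class of $\eta\in\Lambda$ is represented by $t^\eta\ct(t^\eta)\in Q$, whose image in $\Gr$ is $t^{\eta+\theta_0\eta}$.

\begin{lemma}\label{half}
If $\lambda\in\Lambda_X$ is dominant, then $\dim C_\lambda=2\dim C^{\ct}_\lambda$.
\end{lemma}
\begin{proof}
The tangent space to $C_\lambda$ at $t^\lambda$ is
\[\on{Lie}\check I\big/\big(\on{Lie}\check I\cap\on{Ad}_{t^\lambda}\check\fg(\cO)\big)
=\bigoplus_{\alpha>0}\ \bigoplus_{0\leq n<\langle\alpha,\lambda\rangle}\check\fg_\alpha t^n,\]
where $\alpha$ runs over the positive roots of $\check G$. The tangent space to $C_\lambda^{\ct}$ is its $\ct$-fixed subspace, so we must show that $\ct$ has trace zero. The roots with $\ct_0\alpha\neq\alpha$ contribute nothing to the trace. If $\ct_0\alpha=\alpha$, write $\lambda=\eta+\theta_0\eta$. Then $\langle\alpha,\lambda\rangle=2\langle\alpha,\eta\rangle$ is even, and $\ct$ acts on the lines $\check\fg_\alpha t^n$ by alternating signs. These roots contribute nothing either.
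\end{proof}

\subsection{Reminder on derived Satake}
Let $\IC_V$ be the perverse sheaf attached to $V\in\on{Rep}(G)$ by geometric Satake. We write $\IC_\lambda=\IC_{V_\lambda}$, and $i_\nu$ for the inclusion of the point $t^\nu$. Since $\check G$ is simply connected, all $\check G(\cO)$-orbits $\Gr_\lambda$ have even dimension. By Lusztig's parity theorem \cite{Lu}, $i_\nu^!\IC_V$ and $\rH^*(\Gr,\IC_V)$ live in even degrees. We identify $\rH^*_{\check G}(\on{pt})=\bC[\ft]^W$ with $\bC[S]$.

We use derived Satake in the following cohomological form.

\begin{thm}[{\cite[Section 2]{BF}; see also \cite{G1}, \cite[Sections 2 and 5]{YZ}}]\label{Satake}
There are isomorphisms of graded $\bC[S]$-modules
\[\Ext^*_{\check G(\cO)}(\IC_V,\IC_{V'})\cong\Map_G(\fg,\Hom(V,V')),\qquad
\rH^*_{\check G}(\Gr,\IC_V)\cong\Map(S,V),\]
where linear functions on $\fg$ have degree two, with the following properties.
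\begin{enumerate}
\item Composition and convolution of Ext classes correspond to pointwise composition and tensor product. An Ext class acts on cohomology through its restriction to $S$.
\item The K\"unneth product $\rH^*_{\check G}(\Gr,\IC_V)\otimes\rH^*_{\check G}(\Gr,\IC_{V'})\to\rH^*_{\check G}(\Gr,\IC_V\star\IC_{V'})$ is the pointwise tensor product.
\item The equivariant first Chern class of the determinant line bundle, suitably normalized, acts on the fiber $V$ at $x\in S$ by the element $x\in\fg$. It restricts to $\nu\in\rH^2_{\check T}(\on{pt})=\ft^*$ at the point $t^\nu$.
\end{enumerate}
\end{thm}

The references use the principal triple of the pinning. We have moved it to $(x_+,h,x_-)$ by the unique element of $G$ that does so.

Let $\xi\in\ft$ be regular and let $x=g\xi$ be its conjugate in $S$. The zeros of $\xi$ on $\Gr$ are the points $t^\nu$. By the localization theorem \cite[Theorem 6.2]{GKM}, the fiber $V$ of $\rH^*_{\check T}(\Gr,\IC_V)$ at $\xi$ is the direct sum of the fibers of the modules $\rH^*_{\check T}(i_\nu^!\IC_V)$. We have
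\begin{equation}\label{weights}
\rH^*_{\check T}(i_\nu^!\IC_V)|_\xi=gV(\nu).
\end{equation}
Indeed, if $\xi$ separates the weights of $V$, then by (3) both sides are the $\nu(\xi)$-eigenspace of $x$. Both sides are the fibers of subbundles over the regular locus of $\ft$, so they agree on all of it.

\begin{lemma}\label{base}
The map $\rH^*_{\check G}(\on{pt})\to\rH^*_{\check H}(\on{pt})$ is the restriction $\bC[S]\to\bC[S_X]$. Consequently
\[\rH^*_{\check H}(\Gr,\IC_V)=\Map(S_X,V),\]
and $\rH^*_{\check G}(\Gr,\IC_V)\to\rH^*_{\check H}(\Gr,\IC_V)$ is the restriction from $S$ to $S_X$. In particular it is surjective.
\end{lemma}
\begin{proof}
The principal triple of the pinning of $\check\fg$ lies in $\check\fh$. Its semisimple element has even eigenvalues on $\check\fh$ and has centralizer $\check\ft^{\ct_0}=\fa$ there. So $\fa$ is a Cartan subalgebra of $\check\fh$ and the triple is principal in $\check\fh$. The Kostant slice of $\check\fh$ is therefore an affine subspace of that of $\check\fg$. Thus $\check\fh\git\check H\to\check\fg\git\check G=S$ is a closed embedding whose image is the image of $\fa$, and this is $S_X$ by \eqref{image}. The rest follows by base change, since $\IC_V$ is equivariantly formal by parity.
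\end{proof}

\subsection{Cohomology with supports}
Define
\[\sA(V)=\rH^*_{\check H}(\Gr^{\ct},\iota^!\IC_V).\]
Forgetting supports gives a map of graded $\bC[S_X]$-modules
\[\varphi:\sA(V)\longrightarrow\rH^*_{\check H}(\Gr,\IC_V)=\Map(S_X,V).\]

\begin{prop}\label{parity}
(1) The $\bC[S_X]$-module $\sA(V)$ is free and lives in even degrees. Its quotient by the augmentation ideal is $\rH^*(\Gr^{\ct},\iota^!\IC_V)$.

(2) If $\lambda\in\Lambda_X$ is dominant, then $\sA^0(V_\lambda)\neq0$.
\end{prop}
\begin{proof}
Let $j_\nu:C_\nu^{\ct}\to\Gr$ be the inclusion and put $d_\nu=\dim C_\nu^{\ct}$. By equivariance, $j_\nu^!\IC_V$ has constant cohomology sheaves on the affine space $C_\nu^{\ct}$. Hence
\begin{equation}\label{cell}
\rH^n(C_\nu^{\ct},j_\nu^!\IC_V)\cong\rH^{n+2d_\nu}(i_\nu^!\IC_V),
\end{equation}
which vanishes for odd $n$. Only finitely many cells meet the support of $\IC_V$. The long exact sequences of the stratification therefore show that $\rH^n(\Gr^{\ct},\iota^!\IC_V)$ has a filtration with quotients \eqref{cell}. So it vanishes for odd $n$, and the spectral sequence
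\[\rH^*_{\check H}(\on{pt})\otimes\rH^*(\Gr^{\ct},\iota^!\IC_V)\Longrightarrow\sA(V)\]
degenerates. This proves (1).

For (2), the cell $C_\lambda$ is open in the support of $\IC_\lambda$, so $i_\lambda^!\IC_\lambda$ is a line in degree $\dim C_\lambda$. This degree is $2d_\lambda$ by Lemma \ref{half}. Thus \eqref{cell} is nonzero for $V=V_\lambda$, $\nu=\lambda$ and $n=0$. Now apply (1).
\end{proof}

\begin{prop}\label{embedding}
The map $\varphi$ is injective, and its image lies in $\sB(V)\subset\Map(S_X,V)$.
\end{prop}
\begin{proof}
Let $x\in S_X$ be semisimple, and write $x=k\xi$ with $k\in K$ and $\xi\in\fa$ regular. The fiber of $\varphi$ at $x$ is the fiber at $\xi$ of the same map in $\check T_{\check H}$-equivariant cohomology, where $\check T_{\check H}\subset\check H$ is the maximal torus with Lie algebra $\fa$. By \eqref{Bruhat}, the zeros of $\xi$ on $\Gr^{\ct}$ are the points $t^\nu$ with $\nu\in\Lambda_X$. The localization theorem on $\Gr^{\ct}$ and on $\Gr$ therefore identifies this fiber with the inclusion
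\[\bigoplus_{\nu\in\Lambda_X}\rH^*_{\check T_{\check H}}(i_\nu^!\IC_V)|_\xi\longrightarrow
\bigoplus_{\nu\in\Lambda}\rH^*_{\check T_{\check H}}(i_\nu^!\IC_V)|_\xi=V.\]
By parity the summands are the same as for $\check T$. So \eqref{weights} shows that the image is
\[\bigoplus_{\nu\in\Lambda_X}kV(\nu)=kV^M=V^{Z_K(x)}.\]
Since $\sA(V)$ is free and $\varphi$ is injective on the fibers over a dense set, $\varphi$ is injective. Its image lies in $\sB(V)$ by Lemma \ref{extension}.
\end{proof}

\section{Relative derived Satake equivalence}\label{relative}

\subsection{The Ext algebra}\label{ext}
We use the same category of equivariant sheaves on $\check X_{\ct}(F)$ as \cite{C1}; its foundations are set up in \cite{CY}. Only its functorial properties, such as adjunction and base change, are needed.

Inversion identifies $\check G(\cO)\backslash\check X_{\ct}(F)$ with $Q\backslash\Gr$ and turns the Hecke action into convolution on the right. We work in this convention. (Passing between the two conventions relabels the Satake sheaves by the Chevalley involution, which preserves $K$.) The base orbit becomes the closed substack
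\[i:Q\backslash\Gr^{\ct}=P\backslash\on{pt}\longrightarrow Q\backslash\Gr,\]
and we normalize shifts so that $\omega_e=i_*\bC$.

Let $q:P\backslash\Gr\to Q\backslash\Gr$ be the projection, which is ind-proper with fiber $Q/P$. By the definition of convolution, $\omega_e\star\IC_V=q_*\IC_V$. The preimage of the base orbit under $q$ is $P\backslash\Gr^{\ct}$, so base change gives
\begin{equation}\label{base change}
\Ext^*(\omega_e,\omega_e\star\IC_V)=\rH^*(P\backslash\on{pt},i^!q_*\IC_V)=\rH^*_P(\Gr^{\ct},\iota^!\IC_V)=\sA(V).
\end{equation}
The product of $b\in\sA(V')$ and $a\in\sA(V)$ is
\[b\cdot a=(b\star\id_{\IC_V})\circ a\in\sA(V'\otimes V).\]
Together with the multiplication of $\bC[G]$, it makes
\[\bC[M_{\check G,\ct}]=\sA(\bC[G])=\bigoplus_\lambda\sA(V_\lambda)\otimes V_\lambda^*\]
a graded algebra, on which $G$ acts by left translations. This is the de-equivariantized Ext algebra that defines the dual variety in \cite[Section 4.1]{C1}. Its structure map from $\Sym(\fg[-2])=\Ext^*(\IC_0,\IC_{\bC[G]})$ is $c\mapsto\id_{\omega_e}\star c$.

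\begin{lemma}\label{product}
(1) We have $\varphi(b\cdot a)(x)=\varphi(b)(x)\otimes\varphi(a)(x)$ for $x\in S_X$.

(2) For $c\in\Ext^*(\IC_V,\IC_{V'})=\Map_G(\fg,\Hom(V,V'))$ and $a\in\sA(V)$, we have
\[\varphi((\id_{\omega_e}\star c)\circ a)(x)=c(x)\,\varphi(a)(x).\]
\end{lemma}
\begin{proof}
Put $\Gamma=\rH^*(Q\backslash\Gr,-)$. Then $\Gamma(\omega_e\star\IC_V)=\rH^*_{\check H}(\Gr,\IC_V)$. Under \eqref{base change} we have $\varphi(a)=\Gamma(a)(1)$, where $1\in\Gamma(\omega_e)=\rH^*_{\check H}(\on{pt})$ is the unit. Cup product on the convolution space gives maps
\[\Gamma(\cE)\otimes\rH^*_{\check G}(\Gr,\cF)\longrightarrow\Gamma(\cE\star\cF),\qquad m\otimes u\mapsto m\star u.\]
They are natural in $\cE$ and $\cF$ and associative with respect to the K\"unneth product. For $\cE=\omega_e$, the map $u\mapsto1\star u$ is the restriction from $\check G$-equivariant to $\check H$-equivariant cohomology.

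By Lemma \ref{base} we may write $\varphi(a)=1\star u$ and $\varphi(b)=1\star v$, where $u$ and $v$ are extensions of $\varphi(a)$ and $\varphi(b)$ to $S$. Then
\[\varphi(b\cdot a)=\Gamma(b\star\id)(1\star u)=\Gamma(b)(1)\star u=1\star(v\star u),\]
and (1) follows from Theorem \ref{Satake}(2). Likewise $\Gamma(\id\star c)(1\star u)=1\star c(u)$, and (2) follows from Theorem \ref{Satake}(1).
\end{proof}

\subsection{The dual variety}
\begin{thm}\label{dual}
The map $\varphi$ is an isomorphism $\sA(V)\cong\sB(V)$ for every $V$. For $V=\bC[G]$ it is a $G$-equivariant isomorphism of graded $\Sym(\fg[-2])$-algebras
\[\bC[M_{\check G,\ct}]\cong\bC[T^*X[2]].\]
\end{thm}
\begin{proof}
By Proposition \ref{embedding} and Lemma \ref{product}(1), $\varphi$ embeds $\sA(\bC[G])$ as a graded $G$-stable subalgebra of $\sB(\bC[G])=\bC[T^*X[2]]$. Lemma \ref{product}(2), with $a=\id_{\omega_e}$, shows that this embedding carries the structure map to $\mu^*$. So the subalgebra contains the image of $\mu^*$.

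In degree zero we have inclusions $\sA^0(V_\lambda)\subset\sB^0(V_\lambda)=V_\lambda^K$. If $\lambda\notin\Lambda_X$, the right side is zero by Lemma \ref{generation}(2). If $\lambda\in\Lambda_X$, it has dimension at most one, and the left side is nonzero by Proposition \ref{parity}(2). Equality holds in both cases, so the subalgebra contains $\bC[X]$.

By Lemma \ref{generation}(1) the subalgebra is all of $\bC[T^*X]$. Taking isotypic components gives the assertion for each $V$.
\end{proof}

Replacing the triple in Theorem \ref{KR}(3) by a $K$-conjugate does not change the $K$-equivariant map $\fp\to V$ attached to an element of $\sA(V)$. So the isomorphism is canonical, and Theorem \ref{main 1} is proved.

\subsection{Derived Satake for loop symmetric spaces}\label{categories}
We record the formality statement that we need. Fix a prime $p$. Consider the derived $\infty$-category of $\bC[\sigma^{\pm1}]$-modules, with tensor product over $\bC$. Let $\cP$ be the full subcategory of complexes whose cohomology lives in even nonnegative degrees, is finite-dimensional in each degree, and is such that $p^n$ is the only eigenvalue of $\sigma$ on $\rH^{2n}$. It is closed under tensor products.

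\begin{lemma}\label{formality}
The forgetful functor $\cP\to D(\bC)$ is isomorphic, as a symmetric monoidal functor, to the functor sending a complex to its cohomology with zero differential.
\end{lemma}
\begin{proof}
The ring $\bC[\sigma^{\pm1}]$ is a principal ideal domain, so each complex is the sum of its shifted cohomology modules. Modules with different eigenvalues have no Ext groups between them. Hence for $E,E'\in\cP$ and $j\geq0$, the $j$-th homotopy group of the space of maps $E\to E'$ is $\prod_n\Ext^{-j}(\rH^{2n}E,\rH^{2n}E')$. It vanishes for $j>0$. Thus the symmetric monoidal functor that regards a graded module with the stated properties as a complex with zero differential is an equivalence onto $\cP$, with inverse $\rH^*$. It commutes with forgetting $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 2}]
Let $\cS$ be the monoidal dg category of the objects $\IC_V$, and let $\cM$ be the dg category of the objects $\omega_e\star\IC_V$, a module over $\cS$. Their thick envelopes are $D^b_{\check G(\cO)}(\Gr)$ and $D^b_{\check G(\cO)}(\check X_{\ct}(F))_e$. Let $\cS'$ and $\cM'$ be the dg categories of free equivariant modules $V\otimes\bC[\fg^*[2]]$ and $V\otimes\bC[T^*X[2]]$. Their morphism complexes have zero differential, and their thick envelopes are $\Perf^G(\fg^*[2])$ and $\Perf^G(T^*X[2])$. It suffices to identify the pairs $(\cS,\cM)$ and $(\cS',\cM')$.

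We first do so on cohomology. Theorem \ref{Satake} gives $\rH^*\cS\cong\cS'$. Since $\IC_{V^*}$ is dual to $\IC_V$ for convolution, Theorem \ref{dual} gives
\begin{equation}\label{hom}
\Ext^*(\omega_e\star\IC_V,\omega_e\star\IC_{V'})=\sA(V'\otimes V^*)\cong\Map_K(\fp,\Hom(V,V')),
\end{equation}
and the right side is the morphism space in $\cM'$. On both sides, composition and the module structure are expressed by the two operations in Lemma \ref{product} together with evaluation and coevaluation maps. That lemma therefore gives an equivalence of pairs $(\rH^*\cS,\rH^*\cM)\cong(\cS',\cM')$.

It remains to show that $(\cS,\cM)$ is formal. Choose $\bC\cong\overline{\mathbb Q}_\ell$ and compute with $\ell$-adic sheaves, using the comparison theorem. All the spaces and maps involved are defined over $\mathbb Q$, so a geometric Frobenius element $\sigma$ at a prime $p\nmid2\ell$ acts on the categories, compatibly with convolution. Give $\omega_e=i_*\bC$ its tautological $\sigma$-structure, and give $\IC_\lambda$ the usual one twisted by $(\frac12\dim\Gr_\lambda)$. These structures are compatible with the tensor equivalence $V\mapsto\IC_V$, and $\sigma$ acts on $\rH^{2n}(\Gr,\IC_V)$ by $p^n$; see \cite[Section 5.5]{Z2}.

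By equivariant formality, $p^n$ is then the only eigenvalue of $\sigma$ on $\rH^{2n}_{\check G}(\Gr,\IC_V)$ and on $\rH^{2n}_{\check H}(\Gr,\IC_V)$. The natural maps
\[\Ext^*(\IC_0,\IC_V)\to\rH^*_{\check G}(\Gr,\IC_V),\qquad\varphi:\sA(V)\to\rH^*_{\check H}(\Gr,\IC_V)\]
commute with $\sigma$. The first is injective because $G\cdot S$ is dense in $\fg$, and the second by Proposition \ref{embedding}. By duality, as in \eqref{hom}, all morphism complexes of $\cS$ and $\cM$ lie in $\cP$. In other words, the monoidal category $\cS$ and its module $\cM$ are enriched over $\cP$. Changing the enrichment along the two isomorphic functors of Lemma \ref{formality} gives
\[(\cS,\cM)\cong(\rH^*\cS,\rH^*\cM)\cong(\cS',\cM').\]
On $\cS$, this passage from Theorem \ref{Satake} to a derived equivalence by Frobenius weights is the construction of \eqref{DS} in \cite[Section 6]{BF}. Taking thick envelopes finishes the proof.
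\end{proof}

The supplements to the two theorems given in \cite[Section 4]{C1} follow. Let $\cN_\fp$ be the nilpotent cone of $\fp$. Let $\tilde\omega_e$ be the $!$-pushforward of the constant sheaf along $\on{pt}\to P\backslash\on{pt}\to Q\backslash\Gr$.

\begin{corollary}
(1) The sheaf $\iota^!\IC_{\bC[G]}$ is equivariantly formal, and $\rH^*(\Gr^{\ct},\iota^!\IC_{\bC[G]})\cong\bC[G\times^K\cN_\fp]$.

(2) The equivalence of Theorem \ref{main 2} carries the thick subcategory generated by the Hecke translates of $\tilde\omega_e$ onto the category of perfect complexes supported on $G\times^K\cN_\fp$. Both equivalences extend to ind-completions.
\end{corollary}
\begin{proof}
Let $u_1,\dots,u_r$ be homogeneous free generators of $\bC[S_X]=\bC[\fp]^K$. They generate the ideal of $\cN_\fp$ \cite[Theorem 14]{KR}. So (1) follows from Proposition \ref{parity}(1) and Theorem \ref{dual}.

For (2), $\tilde\omega_e$ lies in the thick subcategory generated by $\omega_e$, which is $\Perf(\bC[S_X])$, and $\Ext^*(\omega_e,\tilde\omega_e)$ is one-dimensional. So $\tilde\omega_e$ corresponds to a shift of the augmentation module, and its image is a shift of the Koszul complex $\on{Kos}(u_1,\dots,u_r)$ on $T^*X[2]$. This complex has the required support. Conversely, the $u_j$ act nilpotently on any perfect complex $E$ with this support. Hence $E$ is a summand of $E\otimes\on{Kos}(u_1^n,\dots,u_r^n)$ for large $n$, which lies in the thick subcategory generated by the objects $V\otimes\on{Kos}(u_1,\dots,u_r)$. The last assertion is formal.
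\end{proof}

\end{document}
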